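# Short proofs for stable Max-Cut, by perceptron and entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilu, Daniely, Linial and Saks showed that Max-Cut is solvable in polynomial time on $(1+\varepsilon)$-locally stable instances that are dense or metric, on $\Omega(\sqrt n)$-stable instances, and on sufficiently locally stable expanding instances. We give short proofs of all three results. One perceptron argument handles dense and metric instances together, deterministically. For general instances, we repeatedly invert a matrix and merge the two vertices given by its closest rows. A short entropy calculation shows that this works already at stability $8\ln(2n)$, with no convex relaxation or metric embedding.

## 1. Results and previous work

### Definitions

An instance is a symmetric matrix $w$ of nonnegative rational weights, with zero diagonal, on a set $V$ of $n\ge2$ vertices. As in [BDLS], the edges of positive weight form a connected graph. Put $d_x=\sum_y w_{xy}>0$ and $D=\sum_x d_x$. The instance is *metric* if $w$ satisfies the triangle inequality. It is *$C$-dense* if $w_{xy}\le Cd_x/n$ for all $x,y$.

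A cut is a vector $s\in\{\pm1\}^V$. Given $s$ and $A\subseteq V$, consider the edges with exactly one end in $A$. Let $\xi(A)$ be the weight of those cut by $s$, and let $\iota(A)$ be the weight of the others. For $A=\{x\}$ write $\xi_x$ and $\iota_x$, so that $\xi_x+\iota_x=d_x$.

An instance is *$\gamma$-stable* if some maximum cut $s$ stays maximum whenever the weights are multiplied by factors in $[1,\gamma]$. Multiplying the uncut edges leaving $A$ by $\gamma$ and flipping $A$ gains $\gamma\iota(A)-\xi(A)$. Hence

$$\xi(A)\ge\gamma\,\iota(A)\qquad\text{for all }A\subseteq V.\tag{1}$$

A cut is *$\gamma$-locally stable* if (1) holds for singletons. An instance is $\gamma$-locally stable if some maximum cut is.

Let $\operatorname{vol}(A)=\sum_{x\in A}\xi_x$. The *Cheeger constant of the cut* is

$$h=\min_{\emptyset\ne A\subsetneq V}\frac{\xi(A)}{\min\{\operatorname{vol}(A),\operatorname{vol}(V\setminus A)\}}\le 1 .$$

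An instance is *$\beta$-distinguished* if its maximum cut satisfies $\xi(A)-\iota(A)\ge\beta\min\{\sum_{x\in A}d_x,\sum_{x\notin A}d_x\}$ for all $A$.

### Statements

The paper [BDLS] has three main theorems. Theorems A, B and C below imply its Theorems 1.1, 1.3 and 1.2, respectively, at full strength.

**Theorem A.** Fix $\varepsilon>0$ and $C\ge1$. A deterministic polynomial-time algorithm finds a maximum cut of every $(1+\varepsilon)$-locally stable instance that is metric or $C$-dense.

**Theorem B.** A deterministic polynomial-time algorithm finds the maximum cut of every $\gamma$-stable instance with $\gamma\ge 8\ln(2n)$.

For any fixed $c>0$, Theorem B covers $c\sqrt n$-stable instances, since the bounded sizes with $c\sqrt n<8\ln(2n)$ can be solved exhaustively.

**Theorem C.** A deterministic polynomial-time algorithm solves every instance whose maximum cut is $\gamma$-locally stable and has Cheeger constant $h>0$, provided that

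$$\gamma>\frac{2}{1-\sqrt{1-h^2}}.$$

The same holds for $\beta$-distinguished instances, with $\beta$ in place of $h$.

### Best previous results

*Dense and metric instances.* The proof in [BDLS] is randomized and follows Arora, Karger and Karpinski [AKK]. It samples $O(\log n)$ vertices, tries all their labelings, and applies Hoeffding's inequality and a union bound. Metric instances are then reduced to $(4+o(1))$-dense ones by splitting vertices, following Fernandez de la Vega and Kenyon [FK]. One must check that the splitting gives a dense instance and preserves maximum and locally stable cuts. I know of no simpler proof in the literature.

*General instances.* Bilu and Linial [BL] solved the case $\gamma>\sqrt{\Delta n}$, where $\Delta$ is the maximum degree. In [BDLS] this became $\gamma>\sqrt{8n+4}+1$, by treating two kinds of heavy edges and then counting weighted common neighbours.

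Makarychev, Makarychev and Vijayaraghavan [MMV] reached $O(\sqrt{\log n}\log\log n)$ using a semidefinite relaxation and the Arora–Lee–Naor embedding theorem. The best threshold I know is $O(\sqrt{\log n})$, due to Chang, Naor and Ren [CNR, Theorem 30], who improved the embedding theorem. The simplest version of this approach gives $O(\log n)$ from a linear relaxation and Bourgain's embedding theorem; see [R].

*Expanding instances.* The proof in [BDLS] compares the spectra of several normalized matrices. It then cites Cheeger's inequality and an algorithm from [BL].

### What is new

- **Theorem A** has one proof for both classes, with no sampling, concentration bound or vertex splitting. The algorithm is deterministic. For $\varepsilon\le1$, the exponent in the dense case drops from $O(C^2/\varepsilon^2)$ to $O(C/\varepsilon^2)$.
- **Theorem B** has a new algorithm and a proof with no case analysis, relaxation or embedding. Beyond basic properties of entropy, it uses only Pinsker's inequality. Its threshold is far below that of [BDLS], but does not match [MMV] or [CNR].
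- **Theorem C** is included to complete the account. Its proof condenses the idea of [BDLS] and proves the form of Cheeger's inequality that it needs. I claim no new idea there.

## 2. Dense and metric instances: proof of Theorem A

We show that a locally stable cut is a linear classifier with constant margin. The perceptron argument of Block and Novikoff [N] then describes the cut by a constant number of signed vertices. Enumerating such descriptions is an idea that Dutta, Vijayaraghavan and Wang [DVW] used for stable Euclidean 2-means.

**One parameter for both classes.** Put

$$m_y=\max_x\frac{w_{xy}}{d_x}>0,\qquad K=\sum_y m_y .$$

A $C$-dense instance has $K\le C$ by definition. In a metric instance, summing triangle inequalities gives

$$nw_{xy}\le\sum_z(w_{xz}+w_{zy})=d_x+d_y,\qquad D\le\sum_{y,z}(w_{yx}+w_{xz})=2nd_x .$$

Therefore $w_{xy}/d_x\le 1/n+2d_y/D$ for all $x,y$, and so $K\le3$.

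**Algorithm.** Let $\alpha=\varepsilon/(2+\varepsilon)$, and define $a_x\in\mathbb R^V$ by

$$a_x(y)=\frac{w_{xy}}{d_x\sqrt{m_y}}.$$

For every sum $z$ of at most $K/\alpha^2$ of the vectors $\pm a_x$, with repetitions allowed, form the cut with one side $\{x:\langle a_x,z\rangle>0\}$. Return the heaviest of these cuts.

There are at most $(2n+1)^{K/\alpha^2}$ sums, and the inner products $\langle a_x,a_{x'}\rangle$ are rational. So the algorithm runs in polynomial time.

**Correctness.** We show that every $(1+\varepsilon)$-locally stable cut $s$ is on the list. Define $b(y)=-s_y\sqrt{m_y}$. Then

$$\|a_x\|^2\le\sum_y\frac{w_{xy}}{d_x}=1,\qquad \|b\|^2=K,\qquad s_x\langle a_x,b\rangle=\frac{\xi_x-\iota_x}{\xi_x+\iota_x}\ge\alpha .$$

Start from $z=0$. While some $x$ has $s_x\langle a_x,z\rangle\le0$, add $s_xa_x$ to $z$. Each step raises $\langle z,b\rangle$ by at least $\alpha$ and raises $\|z\|^2$ by at most $1$. After $k$ steps,

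$$k\alpha\le\langle z,b\rangle\le\|z\|\,\|b\|\le\sqrt{kK}.$$

The process therefore stops within $K/\alpha^2$ steps. At that point $\langle a_x,z\rangle$ has sign $s_x$ for every $x$, so $s$ is on the list. ∎

## 3. Stable instances: proof of Theorem B

A short random walk is unlikely to use an uncut edge, so the parity of its length tells us whether it has changed sides. If walks from two vertices have similar distributions, we learn the relative sign of those vertices. Entropy shows that such a pair always exists.

Walk parity was used for bipartiteness and Max-Cut in [GR, KS], and together with entropy for bipartiteness testing in [FR]. Comparing walks from neighbouring points through entropy is familiar from the study of harmonic functions; see [BDKY]. Repeated merging comes from [BL, BDLS].

For probability vectors $p,q$ on $N$ points, write

$$H(p)=\sum_z p(z)\ln\frac1{p(z)}\le\ln N,\qquad \mathrm{KL}(p\|q)=\sum_z p(z)\ln\frac{p(z)}{q(z)}.$$

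Pinsker's inequality [CT, Lemma 11.6.1] states that $\|p-q\|_1^2\le2\,\mathrm{KL}(p\|q)$.

**Lemma.** Let $P$ be the transition matrix of a Markov chain on $N\ge2$ states, with zero diagonal. Let $f$ be a $\pm1$-valued function on the states. Suppose that, from every state, one step changes $f$ with probability at most $\eta$. Let $t\ge2\ln N$ satisfy $4t\eta<1$, and let $r_x$ be row $x$ of

$$R=\bigl(I+t(I-P)\bigr)^{-1}.$$

Then every pair $x\ne y$ minimizing $\|r_x-r_y\|_1$ has $f(x)=f(y)$.

**Proof.** The inverse exists and its rows are probability vectors, because

$$R=\frac1{1+t}\sum_{k\ge0}\Bigl(\frac t{1+t}\Bigr)^kP^k .$$

*Rows with different values of $f$ are far apart.* We have $f-Rf=tR(f-Pf)$ and $\|f-Pf\|_\infty\le2\eta$. Thus $\langle r_x,f\rangle$ is within $2t\eta$ of $f(x)$. If $f(x)\ne f(y)$, then

$$\|r_x-r_y\|_1\ge|\langle r_x-r_y,f\rangle|\ge2-4t\eta>1 .$$

*Some two rows are close.* Choose $x$ to minimize $H(r_x)$. The identity $(1+t)R=I+tPR$ gives $\sum_yP_{xy}r_y\le(1+1/t)\,r_x$ coordinatewise. In particular, each $r_y$ with $P_{xy}>0$ is supported within the support of $r_x$. Summing over these $y$, and over $z$ in that support,

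$$\begin{aligned}
\sum_yP_{xy}\,\mathrm{KL}(r_y\|r_x)
&=\sum_z\Bigl(\sum_yP_{xy}r_y(z)\Bigr)\ln\frac1{r_x(z)}-\sum_yP_{xy}H(r_y)\\
&\le\Bigl(1+\frac1t\Bigr)H(r_x)-H(r_x)\le\frac{\ln N}{t}\le\frac12 .
\end{aligned}$$

Since $P_{xx}=0$, some $y\ne x$ has $\mathrm{KL}(r_y\|r_x)\le1/2$. Pinsker's inequality gives $\|r_x-r_y\|_1\le1$. ∎

**Proof of Theorem B.** Let $s$ be the stable maximum cut and put $\eta=1/(\gamma+1)$. Fix a rational $t$ of $O(\log n)$ bits with $2\ln(2n)\le t<2\ln(2n)+1/4$. Then $4t\eta<1$.

Regard each edge $e=uv$ as a weighted equation $s_u=\sigma_es_v$, where initially every $\sigma_e=-1$. We maintain a connected loopless multigraph of such equations with the following property, which holds at the start by (1):

> $(*)$ For every vertex set $A$, the equations violated by $s$ carry at most an $\eta$ fraction of the weight leaving $A$.

While at least two vertices remain, perform the following two steps.

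*Find one relative sign.* Define a Markov chain on the pairs $(u,a)$, where $u$ is a current vertex and $a=\pm1$. From $(u,a)$, choose an edge $e=uv$ with probability proportional to its weight, and move to $(v,\sigma_ea)$. This chain is built without knowing $s$. It has at most $2n$ states and zero diagonal.

The function $f(u,a)=as_u$ changes exactly when the chosen equation is violated. By $(*)$ for $A=\{u\}$, this has probability at most $\eta$. Compute $R$ and find two distinct states $(u,a)$ and $(v,b)$ whose rows are closest. The lemma gives $as_u=bs_v$. As the states are distinct, this also forces $u\ne v$.

*Substitute $s_u=ab\,s_v$.* That is, multiply the signs of the edges at $u$ by $ab$, merge $u$ into $v$, and delete loops. A surviving equation is violated exactly when it was violated before. The edges leaving a set are those that left its preimage. So $(*)$ persists, as does connectivity.

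When one vertex remains, give it either sign and undo the substitutions. The result is $s$ or $-s$. The algorithm inverts $n-1$ matrices of order at most $2n$, and all transition probabilities are ratios of sums of input weights. It therefore runs in polynomial time. ∎

## 4. Expanding instances: proof of Theorem C

A $\beta$-distinguished instance with $\beta>0$ has a unique maximum cut up to sign. That cut has $h\ge\beta$, since $\iota(A)\ge0$ and $d_x\ge\xi_x$. So it suffices to prove the first assertion.

Let $s$ be the given cut, and put

$$\rho=\sqrt{1-h^2},\qquad\delta=1-\frac{2}{\gamma(1-\rho)}>0 .$$

For a real-valued or vector-valued function $f$ on $V$, let $E_{\rm cut}(f)$ and $E_{\rm unc}(f)$ be the sums of $w_{uv}\|f_u-f_v\|^2$ over the cut and uncut edges, respectively. We claim that

$$E_{\rm unc}(f)\le(1-\delta)\,E_{\rm cut}(f).\tag{2}$$

**Proof of (2).** Working coordinatewise, assume that $f$ is real. Subtract a weighted median, so that $\{f>0\}$ and $\{f<0\}$ each have volume at most $\operatorname{vol}(V)/2$. Put $M=\sum_u\xi_uf_u^2$. Local stability gives

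$$E_{\rm unc}(f)\le2\sum_u\iota_uf_u^2\le 2M/\gamma .$$

It remains to prove Cheeger's inequality in the form $E_{\rm cut}(f)\ge(1-\rho)M$.

Let $g=f|f|$. Applying the definition of $h$ to the sets $\{g>r\}$ and $\{g<-r\}$, and integrating over $r>0$, gives $\sum_{\rm cut}w_{uv}|g_u-g_v|\ge hM$. Also,

$$h|g_u-g_v|+2\rho f_uf_v\le f_u^2+f_v^2 .$$

When $f_uf_v\ge0$, this is Cauchy–Schwarz for $(h,\rho)$ and $(|f_u^2-f_v^2|,\,2f_uf_v)$. When $f_uf_v<0$, it follows from $|g_u-g_v|=f_u^2+f_v^2$. Summing with weights over the cut edges gives

$$h^2M+\rho\bigl(M-E_{\rm cut}(f)\bigr)\le M .$$

For $h<1$, this rearranges to $E_{\rm cut}(f)\ge(1-\rho)M$. For $h=1$, run the argument with $h'<1$ and let $h'\to1$. This proves (2).

**Algorithm.** Solve the Goemans–Williamson relaxation [GW]: minimize $\Phi(X)=2\sum_{\{u,v\}}w_{uv}X_{uv}$ over positive semidefinite matrices $X$ with unit diagonal. Every feasible $X$ can be written as $X_{uv}=s_us_v\langle y_u,y_v\rangle$ with unit vectors $y_u$. By (2),

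$$\Phi(X)-\Phi(ss^{\mathsf T})=E_{\rm cut}(y)-E_{\rm unc}(y)\ge\delta\,E_{\rm cut}(y).\tag{3}$$

The cut edges connect $V$, since $h>0$. So at an optimum all the $y_u$ coincide, and $X=ss^{\mathsf T}$. The signs in any row of $X$ give the cut.

**Precision.** Scale the weights to integers. In the analysis we may take $1/\gamma=\max_x\iota_x/\xi_x$, possibly $0$. Then $1/\gamma$ and $h$ are fractions with denominators at most $D$, so

$$\delta\ge1-\frac2\gamma-\rho=\frac{(1-2/\gamma)^2-1+h^2}{1-2/\gamma+\rho}\ge\frac1{2D^4}.$$

The last step holds because the numerator is a positive rational with denominator at most $D^4$.

The ellipsoid method [GLS] finds, in polynomial time, a feasible $X$ within $1/(2n^2D^4)$ of optimal. By (3), $\|y_u-y_v\|\le1/n$ on every cut edge. Hence $\|y_u-y_v\|<1$ for all pairs, and $X_{uv}$ still has sign $s_us_v$. ∎
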